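\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathcal F}
\def\kk{\mathbf k}
\def\dbar{\bar\partial}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Off-diagonal decay and regularity]
{Off-diagonal Decay of Bergman kernels:\\ Recovering the Regularity of the Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

How much of the regularity of a Hermitian metric can be read off from the size of its Bergman kernels away from the diagonal? Let $X$ be a complex manifold of dimension $d$ with a volume form $dV$, and let $L$ be a holomorphic line bundle over $X$ with a positively curved metric $\phi$. For each positive integer $\lambda$, let $B_\lambda$ be the orthogonal projection of $L^2(X,L^\lambda)$ onto its subspace of holomorphic sections. We write $|B_\lambda(z,z')|$ for the pointwise norm of its kernel.

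Much is known in the direct sense. Let $X$ be compact, and keep $z,z'$ a fixed distance apart. Christ \cite{Cupper} proved that
\begin{equation}\label{smoothrate}
|B_\lambda(z,z')|\le e^{-c\sqrt{N\lambda\log\lambda}}
\end{equation}
for metrics of class $C^N$, with $N$ large, and asked whether this dependence on $N$ is optimal. His examples \cite{Cslow} show that the resulting bound for $C^\infty$ metrics cannot be improved. Hezari and Xu \cite{HX} obtained bounds for Denjoy--Carleman classes. For Gevrey metrics of order $s\ge1$ these read
\begin{equation}\label{gevreyrate}
|B_\lambda(z,z')|\le e^{-c\lambda^{s/(2s-1)}}.
\end{equation}
Asymptotics near the diagonal are in \cite{RSV} for analytic metrics and in \cite{XX} for Gevrey weights.

The inverse problem was raised by Zelditch. He asked which properties of the metric can be inferred from the rate of decay (see \cite{Cupper}), and conjectured that exponential decay forces analyticity. Christ \cite{C} proved the conjecture for weights on $\C^d$ that depend only on $\Re z$. Zelditch \cite{Z} suggested that this theorem should also hold on toric manifolds.

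We show that Christ's theorem is the endpoint of a complete correspondence between decay and regularity, valid on any polarized manifold wherever the metric has the same symmetry \emph{locally}. In every class between $C^\infty$ and $C^\omega$ given by a gauge in the sense of \S\ref{s:frame}, an individual metric belongs to the class if and only if its kernels decay at the corresponding rate. In particular, \eqref{gevreyrate} characterizes Gevrey regularity. In the H\"older and Gevrey scales we also find the exact constant in the exponent, so that the decay determines the H\"older exponent of the curvature and its Gevrey type. In the analytic case, a single point and a single sphere around it suffice.

The local symmetry is essential to the method. Nothing is asserted about metrics without it, or about points where a torus action has an isotropy group of positive dimension.

\section{The framework}\label{s:frame}

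Two kinds of data are allowed. In the first, $X$ is compact, $\phi$ is $C^2$ with positive curvature, and $dV$ is continuous and positive. In the second, which we call \emph{tube data}, $X=\C^d$ and $L$ is trivial. There $\phi$ is a $C^2$ function of $x=\Re z$ with Hessian uniformly comparable to the identity, and $dV=v(x)\,dx\,dy$ with $\log v$ bounded and continuous. The setting of \cite{C} is that of smooth tube data with $v\equiv1$.

We work near a point that lies in a convex coordinate patch $\Omega\subset\C^d$ in which a holomorphic frame of $L$ has norm $e^{-\phi}$, and
\[
\phi(x+iy)=\phi(x),\qquad dV=v(x)\,dx\,dy .
\]
\emph{We assume that $\nabla^2\phi$ and $v$ are H\"older continuous in $\Omega$.} No symmetry is assumed outside $\Omega$. Every point of the open orbit of a toric manifold with smooth invariant data is of this kind, and $dV$ may be the K\"ahler volume form. After an affine change of coordinates with real linear part, a change of frame, and multiplication of $dV$ by a constant, the point is $0$ and
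\begin{equation}\label{normal}
\phi(0)=0,\quad\nabla\phi(0)=0,\quad\nabla^2\phi(0)=I,\quad v(0)=1.
\end{equation}
Throughout, $\delta>0$ is a number with $\{|z|\le\delta\}\subset\Omega$. For $z$ near $0$ set
\[
\beta_\lambda(z,\delta)=\max_{|z'-z|=\delta}|B_\lambda(z,z')|,\qquad
\beta^*_\lambda(z,\delta)=\sup_{z'\in X\setminus\{|z'-z|<\delta\}}|B_\lambda(z,z')|.
\]

A \emph{gauge} is a continuous nondecreasing function $\omega$ on $[1,\infty)$ such that $\omega(1)=1$, $\omega(t)/t$ is nonincreasing, and $\omega(t)/\log t\to\infty$. A function is of class $\mathcal E_\omega$ at $0$ if, on some ball centered at $0\in\R^d$ and for some $c>0$, its uniform distance from the polynomials of degree $\le n$ is $O(e^{-c\omega(n)})$. Define $R=R(\lambda)$ by
\begin{equation}\label{Rdef}
R^2=\lambda\,\omega(R).
\end{equation}
Then $R\le\lambda$ and $R/\sqrt{\lambda\log\lambda}\to\infty$. By the classical theorems of Bernstein and Jackson, $\omega(t)=t^{1/s}$ gives the Gevrey class of order $s\ge1$; here $R=\lambda^{s/(2s-1)}$. Quasianalytic classes are also included. For example, $\omega(t)=t/(1+\log t)$ gives $R\asymp\lambda/\log\lambda$.

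\begin{theorem}\label{t:class}
For any gauge $\omega$ the following are equivalent.
\begin{enumerate}
\item[(i)] For some $\delta$ there exists $c>0$ such that $\beta_\lambda(z,\delta)\le e^{-cR(\lambda)}$ for all $z$ near $0$ and all large $\lambda$.
\item[(ii)] $\phi$ and $\log v$ are of class $\mathcal E_\omega$ at $0$.
\item[(iii)] For every $\delta$ there exists $c>0$ such that $\beta^*_\lambda(z,\delta)\le e^{-cR(\lambda)}$ for all $z$ near $0$ and all large $\lambda$.
\end{enumerate}
\end{theorem}

The main implication is (i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) is a local counterpart of the bounds in \cite{HX}.

Let $\alpha_*\in(0,\infty]$ be the supremum of all $\alpha$ such that $\nabla^2\phi$ and $v$ are of H\"older class $C^\alpha$ in some neighborhood of $0$. For $s>1$, let $\sigma_*\in[0,\infty]$ be the supremum of all $\sigma\ge0$ such that $\phi$ and $\log v$ agree near $0$ with compactly supported functions whose Fourier transforms are $O(e^{-\sigma|\tau|^{1/s}})$.

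\begin{theorem}\label{t:exact}
For every $\delta$ and every $s>1$,
\begin{align}
\liminf_{(z,\lambda)\to(0,\infty)}\frac{-\log\beta^*_\lambda(z,\delta)}{\sqrt{\lambda\log\lambda}}
&=\delta\sqrt{\alpha_*/2},\label{holderformula}\\
\liminf_{(z,\lambda)\to(0,\infty)}\frac{-\log\beta^*_\lambda(z,\delta)}{\lambda^{s/(2s-1)}}
&=\delta\,\frac{2s-1}{4(s-1)}\Big(\frac{4(s-1)\sigma_*}{s}\Big)^{s/(2s-1)}.\label{gevreyformula}
\end{align}
\end{theorem}

Thus the data are $C^\infty$ in an open subset of $\Omega$ if and only if the limit \eqref{holderformula} is infinite at each of its points. Moreover, the dependence on $N$ in \eqref{smoothrate} is attained by \emph{every} locally symmetric metric that is $C^N$ but not $C^{N+1}$ near the point.

\begin{theorem}\label{t:sparse}
Suppose that $\beta_{\lambda_\nu}(0,\delta)\le e^{-c\lambda_\nu}$ for one $\delta$, some $c>0$, and some sequence $\lambda_\nu\to\infty$. Then $\phi$ is real analytic near $0$.
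\end{theorem}

The H\"older hypothesis is not needed for Theorem~\ref{t:sparse}, and for tube data the $\lambda_\nu$ need not be integers. So it contains the theorem of \cite{C}, and it confirms the toric version suggested in \cite{Z} on the open orbit.

\section{Outline}

As in \cite{Cslow,C}, the link between kernel and metric is the Laplace transform $\F(\xi,\lambda)$ of the weight $e^{-2\lambda\phi}v$. In \S\ref{s:res} we show that decay like $e^{-\delta\lambda r}$ corresponds to absence of zeros of $\F$ in a strip of width $r$. This step borrows from \cite{C} the device of solving $\dbar$ with a lowered weight. An integration in $y$ replaces the divergence equation used there, and requires only local symmetry.

When $r$ is bounded below, normal families finish the proof, as in \cite{C}. When the decay is subexponential the strips shrink to the real domain, and that argument yields nothing. We must then invert the nonlinear map $\phi\mapsto\log\F$ with exponentially small error.

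Truncating the inverse Laplace transform produces a weight that has the same low frequencies as the given one, and whose logarithm is analytic. The relative entropy of the two weights is controlled by the \emph{square} of the high frequency part of $2\lambda\phi-\log v$. A quadratic bound of this kind is familiar in density estimation \cite{BS}. It leads to Lemma~\ref{l:scale}, whose proof is deferred to \S\ref{s:final}. Iterating that lemma raises H\"older regularity to regularity of class $\mathcal E_\omega$. Using two values of $\lambda$ at each step separates $\phi$ from $v$.

The exact constants are found in \S\ref{s:exact}. There we show that a zero-free strip wider than the predicted one would improve the regularity beyond its supremum.

\section{Notations and models}

We write $z\cdot w=\sum z_jw_j$ and $\hat f(\tau)=\int f(x)e^{-i\tau\cdot x}dx$. The parameter $\lambda$ is always large. The positive constants $c,C$, and the neighborhoods implicit in the phrase ``near $0$'', do not depend on it.

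A \emph{model} is a set of tube data that agrees with $\phi,v$ for $x$ near $0$. We denote it by the same letters, and set
\[
u_\lambda=2\lambda\phi-\log v,\qquad
\F(\xi,\lambda)=\int_{\R^d}e^{2\lambda\xi\cdot x-u_\lambda(x)}\,dx,\qquad\xi\in\C^d .
\]
Since $\phi\ge c|x|^2$, a change of model alters $\F$ by $O(e^{-c\lambda})$ when $\Re\xi$ is near $0$. On the other hand, $\F\ge c\lambda^{-d/2}$ for real $\xi$.

A \emph{standard model} has the form $\phi=\frac12|x|^2+f_1$, $\log v=f_2$. Here $f_1,f_2$ are the products of the given $\phi-\frac12|x|^2$ and $\log v$ with $\chi_0(x/\varrho)$, where $\chi_0$ is a fixed cutoff lying in every Gevrey class of order $>1$. We take $\varrho$ so small that $\norm{\nabla^2f_1}\le\eps_0$ and $|f_2|\le\eps_0$, with $\eps_0\le\frac12$ as in Lemma~\ref{l:scale} below. For small $\varrho$, this operation preserves the bounds that define $\alpha_*$ and $\sigma_*$. For $\sigma_*$ this is because $|\tau|^{1/s}$ is subadditive.

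Given $x\in\R^d$ and $r>0$, we rescale by setting $M=\lambda r^2$ and
\begin{equation}\label{rescale}
\begin{aligned}
u(t)&=u_\lambda(x+rt)-2\lambda\big(\phi(x)+r\nabla\phi(x)\cdot t\big),\\
G(\zeta)&=\int_{\R^d}e^{2M\zeta\cdot t-u(t)}\,dt.
\end{aligned}
\end{equation}
Then
\begin{equation}\label{FG}
\F(\xi,\lambda)=r^de^{2\lambda(\xi\cdot x-\phi(x))}G(\zeta)\quad\text{for }\xi=\nabla\phi(x)+r\zeta .
\end{equation}
In a standard model,
\begin{equation}\label{neargauss}
\big|u(t)-M|t|^2\big|\le\eps_0(M|t|^2+1).
\end{equation}

Suppose that $G$ has no zeros in a ball centered at $0$, or in a product of real and imaginary balls centered at $0$. Let
\begin{equation}\label{psidef}
\psi=M^{-1}\log\big((M/\pi)^{d/2}G\big)
\end{equation}
be the branch that is real at real points. Since $\Re\psi(\zeta)\le\psi(\Re\zeta)$, the functions $\psi$ arising from \eqref{neargauss} with $M\ge1$ form a normal family. Hence convergence at real points implies locally uniform convergence.

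Finally, a polynomial $g$ of degree $\le n$ satisfies Bernstein's inequality
\begin{equation}\label{bernstein}
|g(x+iy)|\le e^{2n|y|/\varrho}\sup_{|x'|\le\varrho}|g(x')|\qquad(|x|\le\varrho/2).
\end{equation}
With Cauchy's estimates and a dyadic telescoping sum, this gives Bernstein's inverse theorem: a function that can be approximated on a ball within $O(n^{-\alpha})$ by polynomials of degree $n$ is $C^{\alpha'}$ in the interior for all $\alpha'<\alpha$. See \cite{T}.

\section{Preparations}

\subsection{Localization}
We use the $L^2$ estimates of H\"ormander \cite{H1} and Demailly \cite{D} in the following form. Fix a compact subset of $\Omega$. Let $\Phi\in C^2(X)$ be real and constant outside this set, with $|\nabla^2\Phi|$ smaller than a certain constant. Then for every $\dbar$-closed $L^\lambda$-valued $(0,1)$ form $f$ supported in the set, the equation $\dbar g=f$ has a solution with $\norm{e^{\lambda\Phi}g}\le C\norm{e^{\lambda\Phi}f}$.

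We also use the mean value inequality. It bounds the pointwise norm of a holomorphic section by $C\lambda^{d/2}$ times its $L^2$ norm on a ball of radius $\lambda^{-1/2}$.

Let $\kk_z$ be the holomorphic section that represents $f\mapsto f(z)e^{-\lambda\phi(z)}$. Its pointwise norm is $|B_\lambda(z,\cdot)|\le C\lambda^d$, and $\norm{\kk_z}\le C\lambda^{d/2}$. For $z$ near $0$ and $\lambda^{-1}\le\ell\le c$, set
\[
\Sigma=\big\{w:\ \big||w-z|-\delta\big|\le\ell\big\},\qquad b=\sup_{w\in\Sigma}|B_\lambda(z,w)|.
\]
Let $0\le\chi\le1$ be a cutoff that equals $1$ for $|w-z|\le\delta-\ell/2$, vanishes for $|w-z|\ge\delta+\ell/2$, and satisfies $|\nabla\chi|\le C/\ell$.

\begin{lemma}\label{l:local}
If $f$ is holomorphic near $\{|w-z|\le\delta+\ell\}$, then
\[
\big|f(z)e^{-\lambda\phi(z)}-\langle\chi f,\kk_z\rangle\big|\le\lambda^C(b+e^{-c\lambda\ell^2})\norm f_{L^2(\Sigma)} .
\]
\end{lemma}

\begin{proof}
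Choose $\Phi\ge0$ with small Hessian, equal to $0$ on the support of $\nabla\chi$ and to $c\ell^2$ off $\Sigma$. Solve $\dbar g=f\dbar\chi$ with $\norm{e^{\lambda\Phi}g}\le C\lambda\norm f_{L^2(\Sigma)}$. Since $\chi f-g$ is holomorphic on $X$, the difference to be estimated equals $g(z)e^{-\lambda\phi(z)}-\langle g,\kk_z\rangle$. Off $\Sigma$, the section $g$ is holomorphic and has $L^2$ norm at most $C\lambda e^{-c\lambda\ell^2}\norm f_{L^2(\Sigma)}$. On $\Sigma$, the pointwise norm of $\kk_z$ is at most $b$. The claim follows.
\end{proof}

\subsection{Saddle points}
\begin{lemma}\label{l:saddle}
There are $\gamma_0,C$, depending only on $d$, with the following property. Let $h$ be holomorphic with $|h|\le\gamma_0$ in the complex ball $|t|<2$. For complex $|\zeta|<1/20$ and large $M$,
\[
(M/\pi)^{d/2}\int_{t\in\R^d,\ |t|\le1}e^{M(2\zeta\cdot t-t\cdot t-h(t))}\,dt=e^{Mp(\zeta)}(1+\vartheta(\zeta)).
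\]
Here $p,\vartheta$ are holomorphic and $|\vartheta|\le\frac12$. The number $p(\zeta)$ is the value of the phase at its unique critical point in $|t|\le0.06$, and
\begin{gather*}
|p(\zeta)-\zeta\cdot\zeta|\le C\sup|h|,\qquad|p(\zeta)|\le1/100,\\
|p(\zeta)|\le C\big(|\zeta|^2+|h(0)|+|\nabla h(0)|^2\big).
\end{gather*}
\end{lemma}

\begin{proof}
For small $\gamma_0$, the first and second derivatives of $h$ are small on $|t|\le3/2$. So $t\mapsto\zeta-\frac12\nabla h(t)$ is a contraction of $|t|\le0.06$. Its fixed point $t_0$ is holomorphic in $\zeta$, and $|t_0|\le2(|\zeta|+|\nabla h(0)|)$. The critical value is $p=\zeta\cdot\zeta-(t_0-\zeta)\cdot(t_0-\zeta)-h(t_0)$, which obeys the stated bounds.

Translate the domain of integration by $t_0$. On the surface swept out by its boundary, the real part of the phase is at most $-\frac12$. By Stokes' theorem the error is $O(e^{-M/2})$. At $t_0+t$, with $t$ real, the phase is $p-|t|^2+E(t)$, where $|E(t)|\le|t|^2/(100d)$ if $\gamma_0$ is small. It remains to note that
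\[
(M/\pi)^{d/2}\int e^{-M|t|^2}\big(e^{M|t|^2/(100d)}-1\big)\,dt\le\tfrac1{10}.\qedhere
\]
\end{proof}

\subsection{Smoothing kernels}
When $m=N^2/a$ is large, let $K=K_{N,a}$ be the constant multiple of
\[
e^{-a\,x\cdot x}\int_{|\tau|\le N}e^{i\tau\cdot x}\,d\tau
\]
that has integral $1$. It is even, so convolution with it fixes affine functions. Also $r^dK_{N,a}(rt)=K_{Nr,ar^2}(t)$. Up to a factor $1+O(e^{-m/5})$, its Fourier transform is the convolution of the indicator of $|\tau|\le N$ with the probability density $(4\pi a)^{-d/2}e^{-|\tau|^2/4a}$. Therefore
\begin{gather}
|K(x+iy)|\le CN^de^{-a|x|^2+a|y|^2+N|y|},\label{K1}\\
0\le\hat K\le2,\qquad|\hat K(\tau)-1|\le Ce^{-m/20}\ \text{ for }|\tau|\le N/2,\label{K2}\\
\Big|\int x^\nu K\,dx\Big|\le N^{-|\nu|}m^{C_\nu}e^{-m/4}\quad(\nu\ne0).\label{K3}
\end{gather}
Consider a standard model in which $\nabla^2\phi,v\in C^\alpha$ with $\alpha<1$. Taylor's formula, \eqref{K1} and \eqref{K3} give
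\begin{equation}\label{start}
N^2|\phi-K*\phi|+|\log v-K*\log v|\le m^C(N^{-\alpha}+e^{-m/4})\quad\text{on }\R^d.
\end{equation}

\begin{lemma}\label{l:poly}
Let $f$ be the sum of a quadratic polynomial and a continuous compactly supported function, and let $c,P>0$. There is $C$ such that, for large $N$ and $c\log N\le m\le N$, the function $K*f$ is within $e^{-Pm}$ of a polynomial of degree $\le CN$ on the unit ball.
\end{lemma}

\begin{proof}
Convolution preserves quadratic polynomials as a class, so we may assume that $\hat f$ is bounded. Discarding the frequencies $|\tau|>C'N$ from $K*f$ costs $O(N^de^{-(C'-1)^2m/8})$. For the others, replace $e^{i\tau\cdot x}$ by its Taylor polynomial of degree $n\ge e^2C'N$, at a total cost $O(N^de^{-n})$. Choose $C'$ large.
\end{proof}

\subsection{An inequality at one scale}
The next lemma is the main step toward Theorem~\ref{t:class}. It is proved in \S\ref{s:final}.

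\begin{lemma}\label{l:scale}
There are positive constants $\eps_0\le\frac12$, $\kappa\le1\le\Lambda$, and $c,C$, depending only on $d$, such that the following holds for all large $M$. Let $u:\R^d\to\R$ be continuous and satisfy \eqref{neargauss}. Suppose that the function $G$ of \eqref{rescale} has no zeros in the complex ball $|\zeta|<3$. Let $K_0,K_1,K_2$ be kernels $K_{N,a}$ with
\[
\kappa M\le N\le2\kappa M,\qquad\Lambda M\le a\le10\Lambda M .
\]
Then
\[
|(K_1-K_2)*u(0)|\le M^C\Big(\sup_{|t|\le1}|u-K_0*u|^2+e^{-cM}\Big).
\]
\end{lemma}

\section{Absence of resonances}\label{s:res}

In this section $\F$ may be formed with any model.

\subsection{Decay excludes zeros}
\begin{proposition}\label{p:zeros}
Let $z=x+iy$, $\ell$ and $b$ be as in Lemma~\ref{l:local}. There are $c,C$ such that $\F(\nabla\phi(x)+\zeta,\lambda)\ne0$ whenever $|\zeta|\le c$ and
\begin{equation}\label{zerocond}
\lambda^C(b+e^{-c\lambda\ell^2})\,e^{\lambda(\delta+\ell)(|\zeta|+2|\Re\zeta|)}\le1 .
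\end{equation}
\end{proposition}

\begin{proof}
Translate $z$ to the origin and subtract from $\phi$ its tangent affine function there. This is a change of frame. It replaces $\nabla\phi(x)+\zeta$ by $\zeta$, and makes $\phi\ge0$. Apply Lemma~\ref{l:local} to $f(w)=e^{\lambda\zeta\cdot w}$. With $w=x+iy$ now denoting the variable of integration,
\begin{gather*}
\langle\chi f,\kk_0\rangle=\int_{|x|\le\delta+\ell}I(x)\,e^{2\lambda(\zeta\cdot x-\phi(x))}v(x)\,dx,\\
I(x)=\int\chi(w)\,\overline{\kk_0(w)}\,e^{-\lambda\zeta\cdot\bar w}\,dy .
\end{gather*}
The function multiplying $\chi$ is antiholomorphic. So $\partial_{x_j}I$ is obtained by replacing $\chi$ with $(\partial_{x_j}-i\partial_{y_j})\chi$, which is supported in $\Sigma$. Since $\phi$ increases along rays from $0$, it follows that
\[
|I(x)-I(0)|\le\lambda^Cb\,e^{\lambda(\delta+\ell)|\zeta|}e^{\lambda\phi(x)},\qquad|I(0)|\le\lambda^Ce^{\lambda(\delta+\ell)|\zeta|}.
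\]
Replace $I(x)$ by $I(0)$. The integral that remains is $\F(\zeta,\lambda)+O(e^{-c\lambda})$. For suitable $c,C$, therefore, $|1-I(0)\F(\zeta,\lambda)|$ is at most half the left side of \eqref{zerocond}.
\end{proof}

\begin{corollary}\label{c:zeros}
Let $\sqrt\lambda\le R\le\lambda$.

{\rm(a)} If $z=x+iy$ is near $0$ and $\beta_\lambda(z,\delta)\le e^{-R}$, then $\F(\xi,\lambda)\ne0$ for all complex $\xi$ with $|\xi-\nabla\phi(x)|\le cR/\lambda$.

{\rm(b)} Suppose that $R=o(\lambda)$, and that $\beta^*_\lambda(z,\delta)\le e^{-R}$ for $z$ near $0$ and large $\lambda$. Let $\eps>0$. Then for large $\lambda$, $\F(\xi+i\eta,\lambda)\ne0$ for real $\xi$ near $0$ and real $|\eta|\le(1-\eps)R/(\delta\lambda)$.
\end{corollary}

\begin{proof}
(a) Let $m(\tau)=\log\beta_\lambda(z,\delta e^\tau)$. The function $\log|B_\lambda(z,w)|+C\lambda|w-z|^2$ is plurisubharmonic in $w$. By the three spheres theorem, $m(\tau)+C'\lambda\tau^2$ is convex for small $|\tau|$. We have $m(0)\le-R$ and $m\le C\log\lambda$. Put $T=c\sqrt{R/\lambda}$ with $c$ small. Convexity between $0$ and $\pm2T$ gives $m\le-R/3$ on $[-T,T]$. Apply Proposition~\ref{p:zeros} with $\ell=\delta T/2$.

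(b) Apply Proposition~\ref{p:zeros} with $\ell$ fixed and small, with $\delta+\ell$ in place of $\delta$, and with $\zeta=i\eta$.
\end{proof}

\subsection{Absence of zeros gives decay}
\begin{proposition}\label{p:decay}
Let $\varrho,\eps>0$. There are $c,C$ and a neighborhood of $0$ with the following property. Suppose that $0<r\le1$, $\Theta\ge0$, and
\[
|\F(\xi+i\eta,\lambda)|\ge e^{-\Theta}\F(\xi,\lambda)\quad\text{for real }|\xi|\le\varrho,\ |\eta|\le r.
\]
Then for all $z$ in that neighborhood,
\begin{equation}\label{decaybound}
\beta^*_\lambda(z,\delta)\le\lambda^Ce^\Theta\big(e^{-(\delta-\eps)\lambda r}+e^{-c\lambda}\big).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\Theta\le c\lambda$, since otherwise the bound is trivial. After $\varrho$ is decreased, the hypothesis then survives a change of model, with $\Theta+2$ in place of $\Theta$. Pass to a model that agrees with the data for $|x|\le\delta$. To obtain one, cut off the data just outside this ball, and add to $\phi$ a large multiple of a suitable radial convex function that vanishes on the ball.

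By Plancherel's theorem in $y$ (see for instance \cite{Z}), the kernel $\tilde B_\lambda$ of the model satisfies
\[
|\tilde B_\lambda(z,z')|=\Big(\frac\lambda{2\pi}\Big)^de^{-\lambda\phi(x)-\lambda\phi(x')}\Big|\int_{\R^d}\frac{e^{\lambda\xi\cdot(z+\bar z')}}{\F(\xi,\lambda)}\,d\xi\Big|.
\]
Let $x''=(x+x')/2$. The bounds on the Hessian give
\begin{gather*}
\phi(x)+\phi(x')\ge2\phi(x'')+c|x-x'|^2,\\
e^{2\lambda(\xi\cdot x''-\phi(x''))}\le\lambda^Ce^{-c\lambda|\xi-\nabla\phi(x'')|^2}\F(\xi,\lambda).
\end{gather*}
Let $|z-z'|\ge\delta-3\eps/4$, and let $\eps'>0$ be small. If $|x-x'|\ge\eps'$, then $|\tilde B_\lambda|\le\lambda^Ce^{-c\lambda}$. Otherwise $|y-y'|\ge\delta-\eps$ and $|\nabla\phi(x'')|\le\varrho/2$. In that case translate the part $|\xi|\le\varrho$ of the contour by $ir(y-y')/|y-y'|$. The translated part contributes at most $\lambda^Ce^{\Theta-(\delta-\eps)\lambda r}$. The sides and the exterior contribute at most $\lambda^Ce^{\Theta-c\lambda}$. So in both cases $|\tilde B_\lambda(z,z')|\le E$, where $E$ has the form of the right side of \eqref{decaybound}.

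We compare the two kernels in the manner of \cite{BBS}. Apply Lemma~\ref{l:local} in the model, with radius $\delta-\eps/2$ and $\ell\le\eps/4$ fixed. For every holomorphic section $f$ on $X$ it gives $|\langle f,\kk_z-\chi\tilde\kk_z\rangle|\le\lambda^CE\norm f$. Hence $\norm{\kk_z-B_\lambda(\chi\tilde\kk_z)}\le\lambda^CE$. The $L^2$ estimate for $\dbar$ gives
\[
\norm{(I-B_\lambda)(\chi\tilde\kk_z)}\le C\norm{\tilde\kk_z\dbar\chi}\le CE .
\]
Thus $\kk_z$ has $L^2$ norm at most $\lambda^CE$ off the support of $\chi$. The mean value inequality finishes the proof.
\end{proof}

\section{Conclusion of the proofs of Theorems~\ref{t:class} and \ref{t:sparse}}

\subsection{Sparse sequences}
Under the hypothesis of Theorem~\ref{t:sparse}, Corollary~\ref{c:zeros}(a) shows that $\F(\cdot,\lambda_\nu)$ has no zeros in a fixed complex ball about $0$. The rest of the argument is that of \cite{C}. The holomorphic functions $(2\lambda_\nu)^{-1}\log\F$ have real parts bounded above. At real points they converge to the Legendre transform $\phi^*$ of $\phi$. By normal families, $\phi^*$ is analytic near $0$. Since $\nabla\phi^*$ has invertible derivative, its inverse $\nabla\phi$ is analytic too. This proves Theorem~\ref{t:sparse}.

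\subsection{Decay implies regularity}
Assume (i) of Theorem~\ref{t:class}. Fix a standard model with $\nabla^2\phi,v\in C^\alpha$, where $0<\alpha<1$. By Corollary~\ref{c:zeros}(a) there are $\varrho,c_0\in(0,1)$ such that, for large $\lambda$,
\begin{equation}\label{Z}
\F(\xi,\lambda)\ne0\quad\text{if }|x|\le\varrho\text{ and }|\xi-\nabla\phi(x)|\le c_0R(\lambda)/\lambda .
\end{equation}
Fix $A\ge8$ with $cA\ge2$, where $c$ is the constant of Lemma~\ref{l:scale}. Let $S_{N,k}$ be convolution with $K_{N,a}$ for $a=N^2/(Ak)$.

\begin{lemma}\label{l:iterate}
There are $c_1,D,N_*>0$ such that
\begin{equation}\label{good}
N^2|\phi-S_{N,k}\phi|(x)+|\log v-S_{N,k}\log v|(x)\le e^{-k}
\end{equation}
whenever $N\ge N_*$, $\ \frac\alpha4\log N\le k\le c_1\omega(N)$, and $|x|\le\varrho-Dk/N$.
\end{lemma}

\begin{proof}
The constants $D$, $c_1\le1/A$ and $N_*$ are chosen below, in that order. We require in particular that $\frac\alpha2\log N\le c_1\omega(N)$ for $N\ge N_*$. If $k\le\frac\alpha2\log N$, then \eqref{good} holds for all $x$ by \eqref{start}.

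Suppose that the lemma holds for $k\le\mu\log N$, where $\mu\ge\alpha/2$. We prove it for $\frac\alpha2\log N<k\le\frac32\mu\log N$, with constants independent of $\mu$. It then follows by induction.

For $i\ge0$ set
\[
N_i=2^iN,\qquad k_i=\max(k,\tfrac\alpha2\log N_i),\qquad a_i=N_i^2/(Ak_i).
\]
Then $k_i\le k_{i+1}\le2k_i$ and $k_i\le c_1\omega(N_i)$. Consequently $k_i/N_i\le k/N$, $a_i\ge N_i$, and $2a_i\le a_{i+1}\le4a_i$. Also $\frac\alpha4\log N_i\le\frac23k_i\le\mu\log N_i$, so the induction hypothesis is available for the pair $(N_i,\frac23k_i)$.

Let $\lambda_i=\lfloor a_i/2\Lambda\rfloor$, and let $\lambda$ be either $\lambda_i$ or $2\lambda_i$. Rescale at $x$ as in \eqref{rescale}, with $r=N_i/(\kappa\lambda)$. Then
\[
N_ir=\kappa M,\qquad Ak_i\le M\le Ck_i,\qquad r\le Ck_i/N_i .
\]
The kernels of $S_{N_i,2k_i/3}$, $S_{N_{i+1},k_{i+1}}$ and $S_{N_i,k_i}$ rescale to kernels $K_0,K_1,K_2$ of the kind allowed in Lemma~\ref{l:scale}.

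Next, $\lambda\ge PN_i^2/\omega(N_i)$ with $P=(3\Lambda Ac_1)^{-1}$. If $P\ge1$, then \eqref{Rdef} gives first $R(\lambda)\ge N_i$, and then $R(\lambda)\ge\sqrt PN_i$. So $3r\le c_0R(\lambda)/\lambda$ if $c_1$ is small. By \eqref{Z} and \eqref{FG}, $G$ has no zeros in $|\zeta|<3$.

If $D$ is large, every point $x+rt$ with $|t|\le1$ satisfies
\[
|x+rt|\le\varrho-Dk/N+Ck_i/N_i\le\varrho-\tfrac23Dk_i/N_i .
\]
Since $2\lambda\le N_i^2$, the induction hypothesis gives $|u-K_0*u|\le e^{-2k_i/3}$ for $|t|\le1$. Write $\Delta_i=S_{N_{i+1},k_{i+1}}-S_{N_i,k_i}$. Lemma~\ref{l:scale} yields
\[
|2\lambda\Delta_i\phi(x)-\Delta_i\log v(x)|\le k_i^Ce^{-4k_i/3}
\]
for both values of $\lambda$. Take linear combinations and use $N_i^2\le Ck_i\lambda_i$. For large $N_*$ we obtain
\[
N_i^2|\Delta_i\phi(x)|+|\Delta_i\log v(x)|\le e^{-7k_i/6}\le e^{-k}N_i^{-\alpha/12}.
\]
By \eqref{start}, $S_{N_i,k_i}\phi\to\phi$ and $S_{N_i,k_i}\log v\to\log v$. Summing over $i$ proves \eqref{good}, once $N_*$ is so large that $\sum_iN_i^{-\alpha/12}\le1$.
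\end{proof}

We may take $c_1\le\varrho/(2D)$. Then \eqref{good} holds with $k=c_1\omega(N)$ on $|x|\le\varrho/2$. By Lemma~\ref{l:poly}, $\phi$ and $\log v$ are within $2e^{-c_1\omega(N)}$ of polynomials of degree $CN$ there. Since $\omega(CN)\le C\omega(N)$, this is (ii).

\subsection{Regularity implies decay}
Assume (ii). Let $p_j,q_j$ be polynomials of degree $\le2^j$ that approximate $\phi,\log v$ within $Ce^{-c\omega(2^j)}$ near $0$. Let $2^J\le R=R(\lambda)<2^{J+1}$. For $j\le J$ we have $R/\lambda=\omega(R)/R\le\omega(2^j)/2^j$.

Apply \eqref{bernstein} and Cauchy's estimates to $p_j-p_{j-1}$ and $q_j-q_{j-1}$. For $x$ near $0$ and $|y|\le c'R/\lambda$, their derivatives of order $\le3$ at $x+iy$ are $O(2^{3j}e^{-c\omega(2^j)/4})$. These bounds are summable. Hence $p_J,q_J$ have uniformly bounded derivatives of order $\le3$ in that region. At real points near $0$, moreover, $p_J-\phi$ and its first two derivatives are $O(\lambda^{-1})$.

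Rescale with $r=c_2R/\lambda$, so that $M=c_2^2\omega(R)$. Define $u_1$ as $u$ is defined in \eqref{rescale}, but with $2\lambda p_J-q_J$ in place of $u_\lambda$. By Taylor's formula $u_1=M(t\cdot t+h)$, where $|h|\le C(|x|+c_2+M^{-1})$ in the complex ball $|t|<2$. Fix a neighborhood of $0$ for $x$ so small that $|h|\le\gamma_0$ for all small $c_2$ and large $\lambda$.

For real $|t|\le1$ and small $c_2$ we have $|u-u_1|\le C\lambda e^{-c\omega(R)}\le e^{-M}$. With \eqref{neargauss} this gives
\[
G(i\eta)=\int_{|t|\le1}e^{2iM\eta\cdot t-u_1(t)}\,dt+O(e^{-M/3}).
\]
By Lemma~\ref{l:saddle}, $|G(i\eta)|\ge e^{-M}G(0)$ for $|\eta|\le1/21$. Since $M\le c_2\lambda r$, Proposition~\ref{p:decay} with $\eps=\delta/2$ gives
\[
\beta^*_\lambda(z,\delta)\le\lambda^Ce^{c_2\lambda r}\big(e^{-\delta\lambda r/42}+e^{-c\lambda}\big),
\]
with $c$ independent of $c_2$. Taking $c_2$ small proves (iii). Since (iii) implies (i), Theorem~\ref{t:class} is proved, subject to Lemma~\ref{l:scale}.

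\section{The exact constants}\label{s:exact}

In this section $o(1)$ refers to the limit $(x,\lambda)\to(0,\infty)$. In each of the two cases we choose $r=r(\lambda)\to0$ with $M=\lambda r^2\to\infty$, and a number $\Gamma_*$. The formula to be proved then reads
\[
\liminf\frac{-\log\beta^*_\lambda(z,\delta)}{\delta\lambda r}=\Gamma_* .
\]
Both $M$ and $\log\lambda$ are $o(\lambda r)$. By Proposition~\ref{p:decay} and Corollary~\ref{c:zeros}(b), it suffices to prove two assertions.
\begin{enumerate}
\item[(A)] For each $\Gamma<\Gamma_*$ there is a standard model in which $|G(i\eta)|\ge e^{-CM}$ for $|\eta|\le\Gamma$ and $x$ near $0$.
\item[(B)] There is no $\Gamma_2>\Gamma_*$ such that, in every model, $\F(\xi+i\eta,\lambda)\ne0$ for real $\xi$ near $0$, $|\eta|<\Gamma_2r$ and all large $\lambda$.
\end{enumerate}
We prove (B) by contradiction. The function $\psi$ of \eqref{psidef} tends to $\zeta\cdot\zeta$ at real points. So if such a $\Gamma_2$ exists, normal families give
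\begin{equation}\label{strip}
\psi(\zeta)=\zeta\cdot\zeta+o(1)\quad\text{locally uniformly in }|\Im\zeta|<\Gamma_2 .
\end{equation}

\subsection{The H\"older exponent}
Let $M=\frac12\log\lambda$, so that $r=M^{1/2}e^{-M}$, and let $\Gamma_*=\sqrt{\alpha_*}$. Take a noninteger $\alpha<\alpha_*$ and a standard model with $\nabla^2\phi,v\in C^\alpha$. Write $u=u_1+u_2$, where $u_1$ comes from the Taylor polynomials at $x$ of $\phi$ and $\log v$, of degrees $\lfloor\alpha\rfloor+2$ and $\lfloor\alpha\rfloor$. Let $Q(t)=t\cdot\nabla^2\phi(x)t$. Then
\[
|u_2(t)|\le e^{-M(\alpha-o(1))}(1+|t|)^{\alpha+2}\ \text{ on }\R^d,
\]
and $u_1=MQ-\log v(x)+O(Mr)$ on bounded subsets of $\C^d$. For a large fixed $T$ set
\[
G_1(i\eta)=\int_{|t|\le T}e^{2iM\eta\cdot t-u_1}\,dt,\qquad
\mathcal T(\eta)=\int_{\R^d}e^{2iM\eta\cdot t-MQ}u_2\,dt .
\]
Lemma~\ref{l:saddle}, dilated by $T$, gives $|G_1(i\eta)|=e^{-M(|\eta|^2+o(1))}$ for $|\eta|<T/20$. Expanding $e^{-u_2}$ gives
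\begin{equation}\label{linearize}
G(i\eta)=G_1(i\eta)-v(x)\mathcal T(\eta)+O\big(e^{-M(\alpha+\min(\alpha,1)-o(1))}\big).
\end{equation}
Also $|\mathcal T|\le e^{-M(\alpha-o(1))}$ everywhere. Taking $\alpha>\Gamma^2$ proves (A).

Assume now \eqref{strip}, and fix $\Gamma_*<\Gamma_0<\Gamma_1<\Gamma_2$. On the shell $\Gamma_0\le|\eta|\le\Gamma_1$, both $|G(i\eta)|$ and $|G_1(i\eta)|$ are at most $e^{-M(\Gamma_0^2-o(1))}$. If $\alpha$ is close to $\alpha_*$, then \eqref{linearize} gives $|\mathcal T|\le e^{-M(\alpha_*+\gamma)}$ on the shell, for some $\gamma>0$.

Let $n=\Gamma_0+\Gamma_1$, and fix $a>1$ with $n^2/4a>\alpha_*$. Set
\[
\lambda_j=\lceil e^{\sqrt j}\,\rceil,\qquad N_j=n\lambda_jr(\lambda_j),\qquad K^j=K_{N_j,\,a\lambda_j}.
\]
Let $\lambda$ be $\lambda_j$ or $\lambda_{j+1}$, and let $H$ be the rescaling of $K^{j+1}-K^j$ by $r(\lambda)$. It is a difference of two kernels whose parameters are $(n+o(1))M$ and $(a+o(1))M$.

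Since $a>1$, the product of either kernel with $e^{MQ}$ still has a Gaussian factor. Up to a factor $1+O(e^{-cM})$, its Fourier transform is the indicator of a ball of radius $(n+o(1))M$, convolved with a Gaussian probability density of variance $O(M)$. Hence
\[
H(t)e^{MQ(t)}=\int e^{2iM\eta\cdot t}\mu(\eta)\,d\eta ,
\]
where $\int|\mu|\le M^C$, and the integral of $|\mu|$ off the shell is $O(e^{-cM})$. This $c$ does not depend on $\alpha$.

So if $\alpha$ is close enough to $\alpha_*$, then $\int Hu_2=\int\mathcal T\mu=O(e^{-M\alpha'})$ for some $\alpha'>\alpha_*$. By \eqref{K3}, $|\int Hu_1|\le e^{-M(n^2/4a-o(1))}$. After decreasing $\alpha'>\alpha_*$, we have
\[
|(K^{j+1}-K^j)*u_\lambda|\le\lambda^{-\alpha'/2}\quad\text{near }0,\text{ for }\lambda=\lambda_j,\lambda_{j+1}\text{ and large }j.
\]
Since $\lambda_{j+1}-\lambda_j\ge c\lambda_j/\log\lambda_j$, we can separate $\phi$ from $\log v$ at the cost of a logarithm. Summing over indices $\ge j$, and using \eqref{start} for convergence, gives
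\[
\lambda_j|\phi-K^j*\phi|+|\log v-K^j*\log v|\le\lambda_j^{-\alpha'/2}(\log\lambda_j)^C\quad\text{near }0 .
\]
Now $N_j=\lambda_j^{1/2+o(1)}$ and $N_{j+1}/N_j\to1$. By Lemma~\ref{l:poly} and Bernstein's inverse theorem, $\nabla^2\phi$ and $v$ are H\"older of every order less than $\alpha'$ near $0$. This contradicts $\alpha'>\alpha_*$, and proves \eqref{holderformula}.

\subsection{The Gevrey type}
Let $\theta=1/s$, $N=\lambda^{1/(2-\theta)}$ and $r=N/\lambda$. Then $M=Nr=N^\theta$ and $r=M^{1-s}$. Define
\[
\Gamma(\sigma)=\inf_{n>0}\big(n/4+\sigma n^{\theta-1}\big),\qquad\Gamma_*=\Gamma(\sigma_*).
\]
The infimum is attained where $n^{2-\theta}=4(1-\theta)\sigma$, and $\delta\Gamma_*$ is the right side of \eqref{gevreyformula}.

The left side of \eqref{gevreyformula} is nonnegative. If it is positive, then $\phi$ and $\log v$ are Gevrey of order $s$ by Theorem~\ref{t:class}, so $\sigma_*>0$. We may therefore assume that $\sigma_*>0$. The next lemma contains (A).

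\begin{lemma}\label{l:gevrey}
Let $0<\sigma<\sigma_*$ and $\Gamma=\Gamma(\sigma)$. In a suitable standard model,
\[
|G(i\eta)|\ge e^{-M(|\eta|^2+o(1))}\ \text{ for }|\eta|\le\Gamma,\qquad
\int_{|\eta|\ge\Gamma}|G(i\eta)|\,d\eta\le e^{-M(\Gamma^2-o(1))}.
\]
\end{lemma}

\begin{proof}
Choose the model so that $\hat f_j=O(e^{-\sigma'|\tau|^\theta})$ with $\sigma'>\sigma$. Let $T=21\Gamma$, and choose $\eps>0$ with $2T\eps^{1-\theta}\le\sigma$. Write $f_j=f_j'+f_j''$, where $f_j'$ consists of the frequencies $|\tau|\le\eps N$. For these frequencies $2Tr|\tau|\le\sigma|\tau|^\theta$. So each derivative of $f_j'$ is bounded on $|\Im z|\le2Tr$, uniformly in $\lambda$. Each derivative of $f''_j$ is $O(e^{-cM})$ on $\R^d$.

Let $u_2(t)=(2\lambda f_1''-f_2'')(x+rt)$ and $u_1=u-u_2$. Then $u_1$ is entire, and $u_1=M(t\cdot t+o(1))$ in the complex ball $|t|<2T$. For real $t$ and $|y|\le T$, Taylor's formula in $y$ gives
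\begin{align*}
\Re u_1(t+iy)&=u_1(t)-My\cdot\nabla^2\phi(x+rt)y+o(M)\\
&\ge M\big(\tfrac14|t|^2-|y|^2-o(1)\big).
\end{align*}
Here we used $u_1(t)\ge\frac12M|t|^2-1$, and that the Hessian is $I+o(1)$ for $|t|\le r^{-1/2}$ and at most $2I$ elsewhere.

Define $G_1$ from $u_1$ as $G$ is defined from $u$. By Lemma~\ref{l:saddle}, $|G_1(i\eta)|=e^{-M(|\eta|^2+o(1))}$ for $|\eta|\le\Gamma$. Translating the contour gives, for all real $\eta$,
\[
|G_1(i\eta)|\le e^{-M(q(|\eta|)-o(1))},\qquad q(\rho)=\max_{0\le y\le T}(2y\rho-y^2).
\]

On functions of the form $\int e^{iMn\cdot t}d\mu(n)$, the norm $\int e^{\sigma M|n|^\theta}d|\mu|(n)$ is submultiplicative. In this norm $u_2=O(e^{-\gamma M})$ for some $\gamma>0$, and hence so is $e^{-u_2}-1$. Consequently
\begin{gather*}
|G(i\eta)-G_1(i\eta)|\le e^{-M(\mathcal I(\eta)+\gamma-o(1))},\\
\mathcal I(\eta)=\inf_{n\in\R^d}\big(q(|\eta+n/2|)+\sigma|n|^\theta\big).
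\end{gather*}

We claim that $\mathcal I(\eta)\ge|\eta|^2$ for $|\eta|\le\Gamma$. Since $q$ is nondecreasing and $q(\rho)=\rho^2$ for $\rho\le T$, only those $n$ with $|\eta+n/2|\le|\eta|$ need be considered. For them,
\[
|\eta+n/2|^2+\sigma|n|^\theta\ge|\eta|^2+|n|(\Gamma-|\eta|)
\]
by the definition of $\Gamma$. This proves the claim and the first assertion of the lemma. The function $\mathcal I$ is radial and nondecreasing, is at least $c|\eta|^\theta$ for large $\eta$, and is at most $q(|\eta|)$. The second assertion follows.
\end{proof}

For (B), assume \eqref{strip} and fix $\Gamma_1\in(\Gamma_*,\Gamma_2)$. Let $n$ attain the infimum that defines $\Gamma_*$. Then $n<2\Gamma_*$ and $\sigma_*n^\theta=n\Gamma_*-n^2/4<\Gamma_*^2$. So for $\sigma<\sigma_*$ close to $\sigma_*$,
\begin{equation}\label{gain}
\sigma_*n^\theta<\min\big(\Gamma(\sigma)^2,\ n\Gamma_*,\ n\Gamma_1-n^2/4\big).
\end{equation}
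Use the model of Lemma~\ref{l:gevrey} for this $\sigma$.

We construct an almost holomorphic approximation to $u_\lambda$, in the spirit of \cite{Dy}. For $z=x+iry$ and $\xi=\nabla\phi(x)$ set
\begin{align*}
\mathcal W(z)&=(\lambda/\pi)^d\int_{|\eta|\le\Gamma_1r}\F(\xi+i\eta,\lambda)\,e^{-2\lambda(\xi+i\eta)\cdot z}\,d\eta\\
&=e^{-2\lambda\phi(x)-2i\lambda r\xi\cdot y}\,(M/\pi)^d\int_{|\eta|\le\Gamma_1}G(i\eta)\,e^{2M\eta\cdot y}\,d\eta .
\end{align*}
At real points $\mathcal W$ is real. By Fourier inversion and Lemma~\ref{l:gevrey},
\begin{equation}\label{Wreal}
\mathcal W(x)=e^{-u_\lambda(x)}\big(1+O(e^{-M(\Gamma(\sigma)^2-o(1))})\big).
\end{equation}

Let $|y|\le\Gamma_*$. Use \eqref{strip} and apply Lemma~\ref{l:saddle} in a small fixed ball centered at $\eta=y$. The rest of the integral is exponentially smaller. The result is
\[
|\mathcal W|=e^{-2\lambda\phi(x)+M(|y|^2+o(1))}.
\]
So $\mathcal U=-\log\mathcal W$ is defined for $x$ near $0$ and $|y|\le\Gamma_*$, and is real for $y=0$. Powers of $\lambda$ are $e^{o(M)}$. Differentiation under the integral sign therefore gives $|\nabla\mathcal U|\le e^{o(M)}$, and hence $|\mathcal U|\le e^{o(M)}$.

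The first integrand above is holomorphic in $z$ and in $\xi+i\eta$. Thus $\dbar\mathcal W$ arises only from the dependence of $\xi$ on $x$, and by the divergence theorem it is an integral over the sphere $|\eta|=\Gamma_1r$. With \eqref{strip} this gives
\begin{equation}\label{dbarU}
|\dbar\,\mathcal U(x+iry)|\le e^{-M((\Gamma_1-|y|)^2-o(1))}\qquad(|y|\le\Gamma_*).
\end{equation}

Let $\chi$ be a Gevrey cutoff of order $s'\in(1,s)$ that equals $1$ near $0$. Let $|\tau|=(n+o(1))N$ and $e=\tau/|\tau|$. For $0\le h\le\Gamma_*r$ set
\begin{gather*}
\chi_h=\sum_{j\le M}\frac{(-ih\,e\cdot\nabla)^j\chi}{j!},\\
\Psi(h)=\int\chi_h(x)\,\mathcal U(x-ihe)\,e^{-i\tau\cdot(x-ihe)}\,dx .
\end{gather*}
Since $rM^{s'-1}\to0$, the functions $\chi_h$ are bounded, and $(\partial_h+ie\cdot\nabla)\chi_h=O(e^{-PM})$ for every $P$. Hence $|\Psi(\Gamma_*r)|\le e^{-M(n\Gamma_*-o(1))}$. Integration by parts and \eqref{dbarU} give, for $0\le y\le\Gamma_*$,
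\[
|\Psi'(ry)|\le e^{-M(ny+(\Gamma_1-y)^2-o(1))}\le e^{-M(n\Gamma_1-n^2/4-o(1))}.
\]
The terms $o(1)$ are as small as we please if the support of $\chi$ is small and $\lambda$ is then large. Combining these bounds with \eqref{Wreal} and \eqref{gain}, we find $\gamma>0$ and $\chi$ such that
\[
|\widehat{\chi u_\lambda}(\tau)|\le e^{-(\sigma_*+\gamma)|\tau|^\theta}.
\]
For every large $\tau$ this applies to two consecutive integers $\lambda,\lambda+1$. Since $u_{\lambda+1}-u_\lambda=2\phi$, the Fourier transforms of $\chi\phi$ and $\chi\log v$ are $O(e^{-(\sigma_*+\gamma/2)|\tau|^\theta})$. This contradicts the definition of $\sigma_*$, and completes the proof of Theorem~\ref{t:exact}.

\section{Proof of Lemma~\ref{l:scale}}\label{s:final}

All constants in this section depend only on $d$. Let $w=e^{-u}$.

\subsection{An analytic weight}
By \eqref{neargauss}, the function $\psi$ of \eqref{psidef} satisfies
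\[
\big|\psi(\zeta)-|\zeta|^2\big|\le C\eps_0(|\zeta|^2+M^{-1})\qquad\text{for real }\zeta .
\]
By normal families we can fix $\eps_0$ so that $|\psi(\zeta)-\zeta\cdot\zeta|\le\gamma_0$ in the complex ball $|\zeta|<2$. Moreover $\psi(0)=O(M^{-1})$, and $\nabla\psi(0)=2\int tw\big/\!\int w=O(M^{-1/2})$.

Define the entire function
\[
W(t)=(2\pi)^{-d}\int_{|\tau|\le2M}\hat w(\tau)e^{i\tau\cdot t}\,d\tau
=(M/\pi)^{d/2}\int_{|\eta|\le1}e^{M(\psi(i\eta)-2i\eta\cdot t)}\,d\eta .
\]
Apply Lemma~\ref{l:saddle} with $h(\eta)=-\psi(i\eta)-\eta\cdot\eta$ and $\zeta=-it$. It shows that $W=e^{-U}$ in the complex ball $|t|<1/20$, where $U=-Mp-\log(1+\vartheta)$ is holomorphic and
\begin{equation}\label{Ubound}
|U(t)|\le\Lambda(M|t|^2+1).
\end{equation}
This defines $\Lambda\ge1$. For real $t$, the symmetry $\psi(\bar\zeta)=\overline{\psi(\zeta)}$ and the uniqueness of the critical point make both $W(t)$ and $p(-it)$ real. So $U$ is real at real points.

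\subsection{Orthogonality}
We use Ehrenpreis cutoffs \cite[Theorem 1.4.2]{H2}. For $\rho<1/20$ and each positive integer $k$ there is $0\le\chi\le1$, supported in $|t|\le\rho/2$ and equal to $1$ for $|t|\le\rho/4$, with $|\partial^\nu\chi|\le(Ck/\rho)^{|\nu|}$ for $|\nu|\le k$. Let $g$ be holomorphic in the complex ball $|t|<\rho$, with supremum $\norm g$ there. Cauchy's estimates and $k$ integrations by parts give
\[
|\widehat{\chi g}(\tau)|\le C\big(C_1k/(\rho|\tau|)\big)^k\norm g,
\]
with $C_1=C_1(d)\ge1$. Choose
\[
\kappa=\exp(-1-12eC_1),\qquad\rho=\frac\kappa{11\Lambda},\qquad k=\Big\lfloor\frac{\rho\kappa M}{2eC_1}\Big\rfloor .
\]
Then
\begin{equation}\label{tails}
\int_{|\tau|\ge\kappa M/2}|\widehat{\chi g}|\le M^Ce^{-k}\norm g,\qquad
\int_{|\tau|\ge2M}|\widehat{\chi g}|\le M^C\kappa^k\norm g .
\end{equation}

Let $H=K_1-K_2$. By \eqref{K1}, \eqref{neargauss} and \eqref{Ubound}, each of the functions $g=U$, $g=K_0*u$ and $g=H/W$ satisfies
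\[
\norm g\le M^Ce^{11\Lambda M\rho^2+2\kappa M\rho}=M^Ce^{3\kappa\rho M}\le M^Ce^{12eC_1k}.
\]
The Fourier transform of $w-W$ is bounded, and vanishes for $|\tau|<2M$. By \eqref{tails} and the choice of $\kappa$, these three functions therefore satisfy
\begin{equation}\label{orth}
\Big|\int\chi g\,(w-W)\,dt\Big|\le M^Ce^{-k}.
\end{equation}

\subsection{The entropy bound}
Let $E=\sup_{|t|\le1}|u-K_0*u|$, and set
\[
J=\int\chi\,(w-W)\log(w/W)\,dt=\int\chi\,(w-W)(U-u)\,dt\ \ge0 .
\]
Write $U-u=(U-K_0*u)+(K_0*u-u)$. By \eqref{orth},
\[
J\le M^Ce^{-k}+E\int\chi|w-W| .
\]
On the support of $\chi$ we have $(w-W)^2\le(w+W)(w-W)\log(w/W)$, and $\int\chi(w+W)\le M^C$. By the Cauchy--Schwarz inequality, $\int\chi|w-W|\le M^CJ^{1/2}$. Hence
\begin{equation}\label{entropy}
J\le M^C(E^2+e^{-k}).
\end{equation}

\subsection{Conclusion}
The inequalities $0\le e^y-1-y\le y(e^y-1)$, applied with $y=U-u$, give
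\[
0\le w-W-W(U-u)\le(w-W)(U-u).
\]
On the support of $\chi$ we have $|H|\le M^Ce^{-\Lambda M|t|^2}\le M^Ce^{\Lambda}W$, by \eqref{K1} and \eqref{Ubound}. So \eqref{orth} and \eqref{entropy} yield
\[
\Big|\int\chi H(U-u)\Big|\le\Big|\int\chi\,\frac HW\,(w-W)\Big|+M^CJ\le M^C(E^2+e^{-k}).
\]

Two terms remain. By \eqref{K2}, $\hat H$ is bounded and is $O(e^{-cM})$ for $|\tau|\le\kappa M/2$. Since $\norm U\le CM$, Parseval's formula and \eqref{tails} give $|\int\chi HU|\le M^Ce^{-cM}$. By \eqref{K1} and \eqref{neargauss}, also $|\int(1-\chi)Hu|\le M^Ce^{-cM}$. Finally, $k\ge cM$, and $H*u(0)=\int Hu$ because $H$ is even. Adding the three bounds proves Lemma~\ref{l:scale}. \qed

\begin{thebibliography}{99}

\bibitem{BS} A.~R. Barron and C.-H. Sheu, \emph{Approximation of density functions by sequences of exponential families}, Ann. Statist. 19 (1991), 1347--1369.

\bibitem{BBS} R.~Berman, B.~Berndtsson and J.~Sj\"ostrand, \emph{A direct approach to Bergman kernel asymptotics for positive line bundles}, Ark. Mat. 46 (2008), 197--217.

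\bibitem{Cslow} M.~Christ, \emph{Slow off-diagonal decay for Szeg\"o kernels associated to smooth Hermitian line bundles}, Contemp. Math. 320 (2003), 77--89.

\bibitem{Cupper} M.~Christ, \emph{Upper bounds for Bergman kernels associated to positive line bundles with smooth Hermitian metrics}, arXiv:1308.0062.

\bibitem{C} M.~Christ, \emph{Off-diagonal decay of Bergman kernels: On a conjecture of Zelditch}, arXiv:1308.5644.

\bibitem{D} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 457--511.

\bibitem{Dy} E.~M. Dyn'kin, \emph{The pseudoanalytic extension}, J. Anal. Math. 60 (1993), 45--70.

\bibitem{HX} H.~Hezari and H.~Xu, \emph{Quantitative upper bounds for Bergman kernels associated to smooth K\"ahler potentials}, arXiv:1807.00204.

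\bibitem{H1} L.~H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{H2} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{RSV} O.~Rouby, J.~Sj\"ostrand and S.~V\~u Ng\d{o}c, \emph{Analytic Bergman operators in the semiclassical limit}, arXiv:1808.00199.

\bibitem{T} A.~F. Timan, \emph{Theory of Approximation of Functions of a Real Variable}, Pergamon, 1963.

\bibitem{XX} H.~Xiong and H.~Xu, \emph{Semiclassical asymptotics for Bergman projections with Gevrey weights}, arXiv:2403.14157.

\bibitem{Z} S.~Zelditch, \emph{Off-diagonal decay of toric Bergman kernels}, Lett. Math. Phys. 106 (2016), 1849--1864.

\end{thebibliography}

\end{document}
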